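\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sharp Error Bounds for the Quantum Adiabatic Approximation and the Geometric Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An adiabaticity parameter $\varepsilon$ is defined as the total variation of $dH/dt$ divided by the square of the spectral gap $g$. For the ground level of any twice continuously differentiable Hamiltonian with $8\varepsilon\le1$, the first $N$ terms of the adiabatic series are shown to give the evolution operator to within $(8\varepsilon)^{\lceil N/2\rceil}$, whatever the duration of the evolution and the size of the system. A running time of order $g^{-2}$, with no logarithmic factor, therefore suffices to transport the ground state together with its Berry phase. For the $n$-th level, the worst-case time needed to keep the transition amplitude below $\delta$ is shown to be of the exact order $g^{-2}[\delta^{-1}+\ln\min(n+1,g^{-1})]$, whereas the worst-case error in the phase grows linearly with $n$. Linear interpolations attain these lower bounds.
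\end{abstract}

\section{Introduction}

Berry's geometric phase \cite{berry} is extracted from an approximate solution of the Schr\"odinger equation, and its use requires a bound on the error of that solution. Let $U(t)$, $t\in[0,\tau]$, be the evolution operator of a Hamiltonian $H(t)$,
\begin{equation}
i\dot U(t)=H(t)U(t),\qquad U(0)=1,
\end{equation}
with $\hbar=1$. Denote the eigenvalues of $H(t)$, counted with multiplicity, by $E_0\le E_1\le\cdots$ and the eigenvectors by $|n;t\rangle$. For a simple eigenvalue the adiabatic approximation reads
\begin{equation}
U(\tau)|n;0\rangle\approx e^{i\alpha_n(\tau)}|n;\tau\rangle,\qquad
\alpha_n(\tau):=\int_0^\tau(-E_n+iA_{nn})\,dt,
\label{approx}
\end{equation}
where $A_{mn}:=\langle m;t|\frac{d}{dt}|n;t\rangle$. Mostafazadeh \cite{most} made (\ref{approx}) the leading term of a series. He introduced the parameter $\nu:=\sup_{t,\,m\neq n}|A_{mn}|/\Delta E$, with $\Delta E$ a transition energy, and argued that
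\begin{equation}
U(\tau)=\sum_{\ell=0}^{N-1}U^{(\ell)}(\tau)+O(\nu^N)
\label{old}
\end{equation}
however long the evolution lasts. The constant in (\ref{old}) was not estimated, and it cannot be bounded uniformly. Conditions on the size of $A_{mn}$ alone are known to be insufficient \cite{ms,tong}; see also Sec.~6.

The rigorous results are usually stated for $H(t)=h(t/\tau)$, where $h$ has bounded derivatives and the level of interest has a gap of at least $g$. Jansen, Ruskai and Seiler \cite{jrs} showed that $\tau=O(g^{-3})$ suffices if $h$ is $C^2$. Elgart and Hagedorn \cite{eh} obtained $O(g^{-2}|\ln g|^{6\alpha})$ for paths of Gevrey class $\alpha>1$ whose derivatives all vanish at both ends. The power of the logarithm was lowered to $\alpha$ by An \cite{an}. The bound $O(g^{-2})$ is known under additional assumptions on the shape of the gap \cite{jrs,guo,han}.

The work closest to the present one is that of Cunningham \cite{cun}. For the ground level he proves $O(g^{-5/2})$ for $C^2$ paths and $O(g^{-2}\ln g^{-1})$ for analytic paths, including linear interpolations. He leaves two questions open: whether the logarithm is necessary, and whether a similar result holds for other levels.

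This article has two aims. The first is to replace (\ref{old}) by an inequality with an absolute constant. It gives $\tau=O(g^{-2})$ for the ground level of every $C^2$ path, with the phase $\alpha_0$ included. The second is to determine the worst-case running time for every level up to a constant factor. This answers both questions of Ref.~\cite{cun}. The logarithm is absent for the ground level. For the other levels a single logarithm suffices, even for $C^2$ paths, and for highly excited levels it is necessary, even for linear interpolations.

\section{An Adiabaticity Parameter and the Adiabatic Series}

Let $H(t)$ be a $C^2$ family of Hermitian operators on a Hilbert space of finite dimension. All norms are operator norms, and no constant below depends on the dimension or on $\|H\|$. Let $E(t)$ be a continuous eigenvalue of constant multiplicity whose distance from the rest of the spectrum is at least $g>0$. Write $P(t)$ for its eigenprojection and $Q:=1-P$. Both $P$ and $E$ are $C^2$.

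Define
\begin{equation}
M:=\|\dot H(0)\|+\|\dot H(\tau)\|+\int_0^\tau\|\ddot H\|\,dt,\qquad
\varepsilon:=\frac{M}{g^2},\qquad
\bar\nu:=\max_t\frac{\|\dot H\|}{g^2}.
\label{param}
\end{equation}
The number $\bar\nu$ bounds $|A_{mn}|/g$ for transitions out of the chosen level and is the counterpart of $\nu$. The {\em adiabaticity parameter} used here is $\varepsilon$. If $H$ is regarded as constant outside $[0,\tau]$, then $M$ is the total variation of $\dot H$. Hence $\bar\nu\le\varepsilon/2$, and $M$ does not increase when $[0,\tau]$ is replaced by $[0,t]$. For $H(t)=h(t/\tau)$ with $\|h'\|,\|h''\|\le1$,
\begin{equation}
\varepsilon\le\frac{3}{\tau g^2},\qquad \bar\nu\le\frac{1}{\tau g^2}.
\label{scaled}
\end{equation}

Next set $T:=\dot PP=Q\dot PP$ and $G:=[\dot P,P]=T-T^\dagger$. Following Refs.~\cite{kato,asy}, define the adiabatic evolution by
\begin{equation}
i\dot U^{(0)}=(H+iG)\,U^{(0)},\qquad U^{(0)}(0)=1.
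\end{equation}
For any operator $X$ write $\hat X:=U^{(0)\dagger}XU^{(0)}$. Then
\begin{equation}
\frac{d\hat X}{dt}=U^{(0)\dagger}\big(\dot X+i[H,X]-[G,X]\big)U^{(0)}.
\label{hat}
\end{equation}
Since $[G,P]=\dot P$, this gives $\hat P(t)=P(0)$. For a simple eigenvalue $U^{(0)}(t)|n;0\rangle=e^{i\alpha_n(t)}|n;t\rangle$. For a degenerate one, $U^{(0)}$ produces the non-Abelian phase of Ref.~\cite{wz}.

The unitary operator $\Omega:=U^{(0)\dagger}U$ satisfies $\dot\Omega=-\hat G\Omega$. Iteration yields the {\em adiabatic series} $U=\sum_\ell U^{(\ell)}$, where
\begin{equation}
U^{(\ell)}:=U^{(0)}\Omega_\ell,\qquad \Omega_0:=1,\qquad
\Omega_\ell(t):=-\int_0^t\hat G\,\Omega_{\ell-1}\,dt'.
\label{series}
\end{equation}
For a two-level system this is exactly the series of Ref.~\cite{most}. In general it differs in that the couplings among the remaining levels are kept in $U^{(0)}$, so that those levels are allowed to cross.

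\section{Estimation of $U(\tau)$}

The first result is the following replacement for (\ref{old}).

\medskip\noindent{\em Let $C=8$ if $E$ is the lowest eigenvalue, of any multiplicity, and $C=29(n+1)$ if $E=E_n$ is a simple excited eigenvalue. Then
\begin{equation}
\|U(\tau)-U^{(0)}(\tau)\|\le C\varepsilon.
\label{main1}
\end{equation}
If $C\varepsilon\le1$, then for every $N\ge1$,}
\begin{equation}
\Big\|U(\tau)-\sum_{\ell=0}^{N-1}U^{(\ell)}(\tau)\Big\|\le(C\varepsilon)^{\lceil N/2\rceil}.
\label{mainN}
\end{equation}

In the setting of (\ref{scaled}), the error of (\ref{approx}) for the ground state is thus at most $24/(\tau g^2)$.

The proof starts with the usual integration by parts \cite{kato,asy,jrs}, arranged so that $\dot H$ is measured relative to the excitation energies. Let $L:=H-E$, and let $S$ be the reduced resolvent, defined by $SL=LS=Q$ and $SP=PS=0$. Introduce
\begin{equation}
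a(t):=\big\||L|^{1/2}T\big\|^2,\qquad
w(t):=\big\||S|^{1/2}\dot L\,|S|^{1/2}\big\|.
\label{aw}
\end{equation}
Differentiating $LP=0$ once and twice, and multiplying by $P$ on the right, one finds
\begin{equation}
\dot LP+LT=0,\qquad \ddot LP+2\dot LT+L\ddot PP=0.
\end{equation}
The first equation gives $T=-S\dot HP$ and $P\dot LP=0$, so that $|\dot E|\le\|\dot H\|$. Multiplying the second by $P$ and by $S$ on the left gives
\begin{equation}
P\ddot LP=2\,T^\dagger LT,\qquad Q\ddot PP=-S\ddot HP-2S\dot LT.
\label{second}
\end{equation}

The Hermitian operator $Y:=ST+T^\dagger S$ is off-diagonal with respect to $P$ and obeys $[H,Y]=G$. By (\ref{hat}),
\begin{equation}
\frac{d\hat Y}{dt}=i\hat G+\hat Z,\qquad Z:=\dot Y-[G,Y].
\label{YZ}
\end{equation}
Both $\hat Y$ and $\hat G$ are off-diagonal with respect to the fixed projection $P(0)$, so the Hermitian operator $Z$ is off-diagonal with respect to $P$. Since $[G,Y]$ is block diagonal,
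\[
\|Z\|=\|Q\dot YP\|=\Big\|Q\,\frac{d(ST)}{dt}\,P\Big\|.
\]
Now differentiate $L\,(ST)=\dot PP$, and multiply by $S$ on the left and $P$ on the right. Using $Q\dot P^2P=0$ and (\ref{second}), one obtains
\begin{equation}
Q\,\frac{d(ST)}{dt}\,P=-S^2\ddot HP-2S^2\dot LT-S\dot LST.
\end{equation}
In the last two terms insert $Q=|L|^{1/2}|S|^{1/2}$ on each side of $\dot L$. Since $\|S\|\le1/g$,
\begin{equation}
\|Z\|\le\frac{\|\ddot H\|}{g^2}+\frac{3w\sqrt a}{g^{3/2}},\qquad
\|Y\|\le\frac{\|\dot H\|}{g^2},\qquad
\|Y\|\,\|G\|\le\frac{a}{g^2}.
\label{norms}
\end{equation}
The last bound uses $\|Y\|=\|ST\|\le g^{-3/2}\sqrt a$ and $\|G\|=\|T\|\le g^{-1/2}\sqrt a$.

Consider the remainders $\Theta_N:=\Omega-\sum_{\ell<N}\Omega_\ell$, with $\Theta_0=\Theta_{-1}:=\Omega$. They satisfy $\dot\Theta_N=-\hat G\Theta_{N-1}$ for $N\ge0$, and $\Theta_N(0)=0$ for $N\ge1$. Substituting for $\hat G$ from (\ref{YZ}) and integrating by parts, one has for $N\geq1$
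\begin{equation}
\Theta_N(t)=i\,\hat Y\Theta_{N-1}\Big|_0^t-i\int_0^t\hat Z\,\Theta_{N-1}\,dt'
+i\int_0^t\hat Y\hat G\,\Theta_{N-2}\,dt'.
\label{ibp}
\end{equation}
Let $\theta_N:=\max_t\|\Theta_N(t)\|$, so that $\theta_0=\theta_{-1}=1$. Eq.~(\ref{norms}) and the Cauchy--Schwarz inequality give $\theta_N\le c\,\max(\theta_{N-1},\theta_{N-2})$, where
\begin{equation}
c:=\varepsilon+\frac{3}{g^{3/2}}\Big(\int_0^\tau w^2dt\int_0^\tau a\,dt\Big)^{1/2}
+\frac1{g^2}\int_0^\tau a\,dt.
\label{c}
\end{equation}
Thus $\theta_1\le c$, and if $c\le1$ then $\theta_N\le c^{\lceil N/2\rceil}$ by induction. It remains to show that $c\le C\varepsilon$. This is done in the next section.

\section{Relation between $\dot H(t)$ and $H(t)$}

The pointwise bound $w\le2\|\dot H\|/g$ would leave an extra power of $1/g$ in (\ref{c}). The main observation of this article is that $w$ cannot stay so large for long. It rests on an operator version of the classical Riccati substitution.

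Let $A(t)$ be positive definite and $C^2$, and suppose that $\ddot A\le q(t)A$ with $q\ge0$ continuous. For a fixed unit vector $\xi$ set $f_\xi:=\langle\xi|\dot A|\xi\rangle/\langle\xi|A|\xi\rangle$, and let $u_\pm:=\max\{0,\max_\xi(\pm f_\xi)\}$. {\em Then}
\begin{equation}
\int_0^\tau\big\|A^{-1/2}\dot AA^{-1/2}\big\|^2dt\le2\int_0^\tau q\,dt+u_+(0)+u_-(\tau).
\label{riccati}
\end{equation}
To see this, note that
\[
\dot f_\xi=\frac{\langle\xi|\ddot A|\xi\rangle}{\langle\xi|A|\xi\rangle}-f_\xi^2\le q-f_\xi^2 .
\]
The functions $u_\pm$ are Lipschitz, hence differentiable almost everywhere. At an interior point of differentiability, $u_\pm$ touches from above either the zero function or some $\pm f_\xi$, and so has the same derivative as that function. In both cases $\pm\dot u_\pm\le q-u_\pm^2$. Integration gives $\int u_+^2\le\int q+u_+(0)$ and $\int u_-^2\le\int q+u_-(\tau)$. The norm in (\ref{riccati}) equals $\max(u_+,u_-)$, and the inequality follows.

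Suppose first that $E$ is the lowest eigenvalue, so that $L\ge0$. By (\ref{second}), $0\le2a\le\|\ddot H\|-\ddot E$. Therefore
\begin{equation}
2\int_0^\tau a\,dt\le\int_0^\tau\|\ddot H\|\,dt+\dot E(0)-\dot E(\tau)\le M.
\label{a0}
\end{equation}
This estimate is due to Chiang, Xu and Somma \cite{cxs} and, for a degenerate level, to Cunningham \cite{cun}.

To bound $w$, apply (\ref{riccati}) to $A:=L+g\ge g$, with $q:=(\|\ddot H\|-\ddot E)/g$. Here $gu_\pm\le\|\dot H\|\mp\dot E$. The right-hand side of (\ref{riccati}) is therefore at most
\[
\frac1g\Big[2\int_0^\tau\|\ddot H\|\,dt+\|\dot H(0)\|+\dot E(0)+\|\dot H(\tau)\|-\dot E(\tau)\Big]\le\frac{2M}{g}.
\]
On the range of $Q$ one has $A\le2L$, so $w\le2\|A^{-1/2}\dot AA^{-1/2}\|$ and
\begin{equation}
\int_0^\tau w^2dt\le\frac{8M}{g}.
\label{w0}
\end{equation}
Inserting (\ref{a0}) and (\ref{w0}) in (\ref{c}) gives $c\le(1+6+\frac12)\varepsilon$. This proves (\ref{main1}) and (\ref{mainN}) for the lowest eigenvalue.\footnote{This case holds equally for bounded operators on a separable Hilbert space. Finite dimension was used only in (\ref{riccati}). One applies it to the compressions of $A$ to an increasing sequence of finite-dimensional subspaces with dense union, and uses monotone convergence.}

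Next consider a gap higher in the spectrum. Suppose that $E_n-E_{n-1}\ge g$ and that $E_{n-1}$ is simple on $[0,\tau]$. Let $\Pi_n$ be the projection onto the lowest $n$ levels, $\dot H_{ji}:=\langle j;t|\dot H|i;t\rangle$, and
\[
\sigma_n:=\sum_{i<n\le j}\frac{|\dot H_{ji}|^2}{E_j-E_i}.
\]
By perturbation theory, the first two derivatives of ${\rm Tr}(\Pi_nH)$ are ${\rm Tr}(\Pi_n\dot H)$ and ${\rm Tr}(\Pi_n\ddot H)-2\sigma_n$. This sum rule is also used in Ref.~\cite{han}. Subtracting the same formula for $n-1$ gives $|\ddot E_{n-1}|\le\|\ddot H\|+2\sigma_n+2\sigma_{n-1}$. Consequently
\begin{equation}
\int_0^\tau\sigma_n\,dt\le\frac{nM}{2},\qquad \int_0^\tau|\ddot E_{n-1}|\,dt\le2nM.
\label{sumrule}
\end{equation}
Put $d:=g/2$ and $K:=H-E_{n-1}-d$, so that $|K|\ge d$. The analogue of (\ref{w0}) is
\begin{equation}
\int_0^\tau w_n^2\,dt\le\frac{36\,nM}{g},\qquad
w_n:=\big\||K|^{-1/2}\dot K|K|^{-1/2}\big\|.
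\label{wn}
\end{equation}

To prove it, split $|K|^{-1/2}\dot K|K|^{-1/2}$ into blocks with respect to $\Pi_n$. Let $k_i$ be the eigenvalue of $|K|$ on $|i;t\rangle$, so that $E_j-E_i=k_i+k_j$ for $i<n\le j$. Each off-diagonal block has Hilbert--Schmidt norm $x$, where
\begin{equation}
x^2=\sum_{i<n\le j}\frac{|\dot H_{ji}|^2}{k_ik_j}\le\frac{2\sigma_n}{d},\qquad
\int_0^\tau x^2dt\le\frac{nM}{d}.
\label{x}
\end{equation}
The operator $\dot\Pi_n$ is off-diagonal, with entries of modulus $|\dot H_{ji}|/(k_i+k_j)$. The entries of $|K|^{1/2}\dot\Pi_n|K|^{-1/2}$ are then at most $|\dot H_{ji}|/\sqrt{k_ik_j}$ in modulus, so its norm is also at most $x$.

For the diagonal blocks, define $W$ by $\dot W=[\dot\Pi_n,\Pi_n]W$ and $W(0)=1$. Then $A:=W^\dagger|K|W$ is $C^2$ and commutes with $\Pi_n(0)$. Take $\xi_0$ in either block and set $\xi:=W\xi_0$. One has $\langle\xi_0|A|\xi_0\rangle=\mp\langle\xi|K|\xi\rangle$, and $\dot\xi=\pm\dot\Pi_n\xi$ lies in the block opposite to $\xi$. Hence
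\[
\frac{d}{dt}\langle\xi|K|\xi\rangle=\langle\xi|\dot K|\xi\rangle,\qquad
\frac{d^2}{dt^2}\langle\xi|K|\xi\rangle=\langle\xi|\ddot K|\xi\rangle\pm2\,{\rm Re}\,\langle\dot\Pi_n\xi|\dot K\xi\rangle.
\]
The first equation shows that $\|A^{-1/2}\dot AA^{-1/2}\|$ is the norm of the block diagonal part of $|K|^{-1/2}\dot K|K|^{-1/2}$. Only an off-diagonal block of $\dot K$ enters the last scalar product, so
\[
|\langle\dot\Pi_n\xi|\dot K\xi\rangle|
=\big|\big\langle|K|^{1/2}\dot\Pi_n\xi\,\big|\,|K|^{-1/2}\dot K\xi\big\rangle\big|
\le x^2\,\langle\xi_0|A|\xi_0\rangle .
\]
Thus $\ddot A\le qA$ with $q=\|\ddot K\|/d+2x^2$. Moreover $u_\pm\le2\|\dot H\|/d$. By (\ref{sumrule}) and (\ref{x}), the right-hand side of (\ref{riccati}) is at most $(2M+4nM+4nM)/d\le10nM/d$. Adding the off-diagonal part gives $\int w_n^2dt\le(\sqrt{10}+1)^2nM/d\le18nM/d$, which is (\ref{wn}).

Finally, let $E=E_n$ be simple, with gaps of at least $g$ on both sides. On the range of $Q$ one has $|L-g/2|\le\frac32|L|$, so $w\le\frac32w_{n+1}$. Also $a=\sum_{j\ne n}|\dot H_{jn}|^2/|E_j-E_n|\le\sigma_n+\sigma_{n+1}$. Therefore
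\[
\int_0^\tau w^2dt\le\frac{81(n+1)M}{g},\qquad \int_0^\tau a\,dt\le(n+1)M,
\]
and $c\le[1+27(n+1)+(n+1)]\,\varepsilon\le29(n+1)\varepsilon$. This completes the proof of (\ref{main1}) and (\ref{mainN}).

\section{Transitions from Excited Levels and the Geometric Phase}

The bound (\ref{main1}) controls both the transitions and the phase. If only the transitions are of interest, the dependence on $n$ is much weaker.

\medskip\noindent{\em If $E_n-E_{n-1}\ge g$ on $[0,\tau]$, then
\begin{equation}
\|U(\tau)\Pi_n(0)U^\dagger(\tau)-\Pi_n(\tau)\|\le2\varepsilon
+e^{-1/(55\bar\nu)}\min\Big\{800\,n\varepsilon,\;90\int_0^\tau\frac{\|\dot H\|^2}{g^3}\,dt\Big\}.
\label{main2}
\end{equation}
With the second entry of the minimum, $g$ may be replaced by a continuous positive lower bound $g(t)$ on the gap, evaluated at the same time as $\dot H$ or $\ddot H$ in each term of (\ref{param}) and (\ref{main2}).}
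\medskip

The cubic term of Ref.~\cite{jrs} is thus multiplied by an exponentially small factor, although $H$ has only two derivatives. The proof uses Nenciu's expansion \cite{nenciu}, in a resolvent form of the kind introduced by Sj\"ostrand \cite{sj}, and truncates it at a high order as in Refs.~\cite{nenciu,eh}. There are two new steps. At each instant the expansion is formed for the tangent line $s\mapsto H(t)+s\dot H(t)$, so that no higher derivatives of $H$ occur. The remainder is then estimated by (\ref{wn}).

Treat $H$ and $V$ as independent Hermitian operators, and define ${\cal D}f(H,V):=\frac{d}{ds}f(H+sV,V)|_{s=0}$. Set
\begin{equation}
R_0=R:=(H-z)^{-1},\qquad R_k:=iR\,{\cal D}R_{k-1},\qquad
B_k(H,V):=\frac{i}{2\pi}\oint R_k\,dz,
\label{Rk}
\end{equation}
where the contour encircles the lowest $n$ eigenvalues counterclockwise. Thus $B_0=\Pi_n$ and $R_1=-iR^2VR$. Let $\partial_\beta$ be the derivative along $V\to V+\beta1$. For $k\ge1$,
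\begin{equation}
R_k(H-z)=-i(\partial_zR_{k-1})V,\qquad
\partial_\beta R_k=-\tfrac i2\,\partial_z^2R_{k-1}.
\label{ids}
\end{equation}
Both identities are immediate for $k=1$. Assume them for some $k$. Applying $iR\,{\cal D}$ to the first gives
\[
R_{k+1}(H-z)=-i\,(RR_k+iR\,\partial_z{\cal D}R_{k-1})V=-i(\partial_zR_k)V.
\]
For the second, use $\partial_\beta{\cal D}={\cal D}\partial_\beta-\partial_z$ to get
\[
\partial_\beta R_{k+1}=-\tfrac i2\,(iR\,{\cal D}\partial_z^2R_{k-1}+2R\,\partial_zR_k)=-\tfrac i2\,\partial_z^2R_k.
\]
The last equality comes from differentiating $(H-z)R_k=i{\cal D}R_{k-1}$ twice in $z$. This proves (\ref{ids}).

The right-hand sides in (\ref{ids}) are $z$-derivatives and integrate to zero around the contour. Hence
\begin{equation}
[H,B_k]=i{\cal D}B_{k-1},\qquad B_k(H,V-\beta)=B_k(H,V).
\label{Bk}
\end{equation}
Since $B_k$ is also unchanged when a scalar is added to $H$, it follows that $({\cal D}B_k)(H,V-\beta)=({\cal D}B_k)(H,V)$.

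Now let $F(t):=\sum_{k=0}^NB_k(H(t),\dot H(t))$ with $N\ge1$. By the first equation in (\ref{Bk}), the terms containing ${\cal D}$ in $\dot F+i[H,F]$ cancel except for the last:
\begin{equation}
\frac{d}{dt}\,U^\dagger FU=U^\dagger\Big({\cal D}B_N+\sum_{k=1}^N\partial_VB_k[\ddot H]\Big)U.
\label{F}
\end{equation}
Here $\partial_VB_k[\ddot H]$ is the derivative with respect to $V$ in the direction $\ddot H$.

To estimate these terms, note that ${\cal D}R=-RVR$. By induction, $R_k$ is a sum of $(2k-1)!!$ products with coefficients of modulus one, each containing $2k+1$ factors $R$ and $k$ factors $V$. Similarly, ${\cal D}R_N$ is a sum of $(2N+1)!!$ products with $2N+2$ factors $R$ and $N+1$ factors $V$. Every $V$ stands between two resolvents.

Deform the contour into the line $z=\lambda+iy$, where $\lambda$ lies in the gap and $|H-\lambda|\ge d$. There $\|R\|\le\rho:=(d^2+y^2)^{-1/2}$. Since $\int\rho^3dy=2/d^2$,
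\begin{equation}
\|B_k\|\le\frac{(2k-1)!!\,\|\dot H\|^k}{\pi d^{2k}},\qquad
\|\partial_VB_k[\ddot H]\|\le\frac{k\,(2k-1)!!\,\|\dot H\|^{k-1}\|\ddot H\|}{\pi d^{2k}}.
\label{Bbound}
\end{equation}
In ${\cal D}B_N$ one may take $V=\dot H-\beta$ with any real $\beta$. Write $V=|H-\lambda|^{1/2}X|H-\lambda|^{1/2}$ and $v:=\|X\|$. Because $\|\,|H-\lambda|R\|\le1$ and $\|\,|H-\lambda|^{1/2}R\|\le\rho^{1/2}$, each product in ${\cal D}R_N$ has norm at most $v^{N+1}\rho^{N+1}$. With $\int\rho^2dy=\pi/d$ this yields
\begin{equation}
\|{\cal D}B_N\|\le\frac{(2N+1)!!\;v^{N+1}}{2d^N}.
\label{DB}
\end{equation}

Take $d=g/2$, $\lambda=E_{n-1}+d$, $|\beta|\le\|\dot H\|$ and $N:=\max\{1,\lfloor1/(55\bar\nu)\rfloor\}$. (The case $\bar\nu=0$ is trivial.) For $2\le k\le N$ one then has $4\bar\nu(2k-1)<1/6$ and $8\bar\nu(2k+1)\le20/55<1/e$. Integrate (\ref{F}). By (\ref{Bbound}), the values of $B_1,\dots,B_N$ at the two ends and the terms with $\ddot H$ together contribute at most
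\[
\frac4\pi\,\varepsilon\sum_{k\ge1}k\,6^{1-k}<2\varepsilon.
\]
Since $v/d\le8\bar\nu$, Eq.~(\ref{DB}) gives
\[
\int_0^\tau\|{\cal D}B_N\|\,dt\le3e^{1-N}\int_0^\tau\frac{v^2}{g}\,dt
\le3e^2\,e^{-1/(55\bar\nu)}\int_0^\tau\frac{v^2}{g}\,dt.
\]
The choice $\beta=0$ gives $v\le2\|\dot H\|/g$, and hence the second entry in (\ref{main2}). All the estimates used for it are pointwise in $t$, so they allow $g=g(t)$. The choice $\beta=\dot E_{n-1}$ gives $v=w_n$, and (\ref{wn}) yields the first entry, as $108e^2<800$.

The assumption made in (\ref{wn}) that $E_{n-1}$ is simple can be removed. Hermitian matrices with a repeated eigenvalue form a set of codimension three \cite{vnw}. Adding a suitable, arbitrarily small, constant matrix to $H(t)$ therefore makes the spectrum simple for all $t$. This does not change $\dot H$, and both sides of (\ref{main2}) converge as the added matrix tends to zero.

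Eq.~(\ref{main2}) determines the worst-case running time. Consider all $C^2$ paths $h(s)$, $s\in[0,1]$, of any finite dimension, with $\|h'\|,\|h''\|\le1$ and with $E_n$ simple and at distance at least $g$ from the other eigenvalues. For $H(t)=h(t/\tau)$ the transition amplitude is
\[
\eta:=\|Q(\tau)U(\tau)|n;0\rangle\|=\|U(\tau)P(0)U^\dagger(\tau)-P(\tau)\|.
\]
Let $\tau_*(n,g,\delta)$ be the infimum of those $\tau_0$ for which $\eta\le\delta$ for all such paths and all $\tau\ge\tau_0$.

\medskip\noindent{\em There are absolute constants $c_1,c_2>0$ such that, for all $n\ge0$, $0<g\le1$ and $0<\delta\le1/2000$,
\begin{equation}
c_1\le\frac{g^2\,\tau_*(n,g,\delta)}{\delta^{-1}+\ln\min(n+1,\,g^{-1})}\le c_2.
\label{main3}
\end{equation}
The same holds if only linear paths, $h''=0$, are admitted.}
\medskip

For the upper bound, write $P=\Pi_{n+1}-\Pi_n$, $\kappa:=\tau g^2$ and $n_*:=\min(n+1,g^{-1})$. Eqs.~(\ref{scaled}) and (\ref{main2}) give $\eta\le(12+4800\,n_*e^{-\kappa/55})/\kappa$. Hence
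\begin{equation}
\tau_*\le g^{-2}\max\{24/\delta,\;55\ln(400\,n_*)\}.
\end{equation}
The lower bound is proved in Sec.~6.

The phase behaves differently. Fix $h$, let $\tau\to\infty$, and take the expectation value of (\ref{ibp}), with $N=1$, in the state $|n;0\rangle$. Each term is $O(\tau^{-1})$, so replacing $\Omega$ by $1$ on the right costs $O(\tau^{-2})$. The off-diagonal operators $\hat Y$ and $\hat Z$ then drop out, while $PYGP=T^\dagger ST$. One recovers the known first correction to the adiabatic phase \cite{berry87},
\begin{equation}
e^{-i\alpha_n(\tau)}\langle n;\tau|U(\tau)|n;0\rangle=1+\frac{i\phi}{\tau}+O(\tau^{-2}),\qquad
\phi:=\int_0^1\sum_{j\ne n}\frac{|h'_{jn}|^2}{(E_j-E_n)^3}\,ds.
\label{phase}
\end{equation}
Successive avoided crossings add to $\phi$ without any exponential suppression. As shown below, this makes the factor $n+1$ in (\ref{main1}) unavoidable.

\section{Application to a Spin and to a Chain of Avoided Crossings}

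In this section three examples are used to show that the above bounds have the correct order. The Pauli matrices are denoted by $\sigma_x,\sigma_y,\sigma_z$.

The first example is a spin in a rotating field, $H=\frac g2(\sigma_z\cos\omega t+\sigma_x\sin\omega t)$. With $\Delta E=g$ one has $\nu=\omega/2g$ and $\varepsilon=\omega/g+\omega^2\tau/2g$. If $\hat G$ is multiplied by a complex number $z$, the Hamiltonian in the rotating frame becomes $\frac12(g\sigma_z-z\omega\sigma_y)$. With $\Gamma:=(g^2+z^2\omega^2)^{1/2}$ this gives
\[
\sum_\ell z^\ell\langle0;0|\Omega_\ell(\tau)|0;0\rangle
=e^{-ig\tau/2}\Big(\cos\frac{\Gamma\tau}2+\frac{ig}{\Gamma}\sin\frac{\Gamma\tau}2\Big).
\]
Let $\omega\to0$ with $\vartheta:=\omega^2\tau/4g$ fixed. Then $\nu\to0$ and $\varepsilon\to2\vartheta$, and the right-hand side tends to $e^{iz^2\vartheta}$ locally uniformly in $z$. The ground-state expectation value of $\Theta_N(\tau)$ therefore tends to $\sum_{j\ge\lceil N/2\rceil}(i\vartheta)^j/j!$. Thus (\ref{old}) does not hold uniformly in $\tau$, and the exponent in (\ref{mainN}) is optimal for every $N$.

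The second example is half of an avoided crossing, $h(s)=s\sigma_z+\frac g2\sigma_x$ with $g\le1$. Use (\ref{F}) with $N=2$, $\lambda=\beta=0$ and $d=(s^2+g^2/4)^{1/2}$, and write $\kappa=\tau g^2$. Evaluating the residue in (\ref{Rk}) gives $\|B_1\|=|\dot H_{10}|/(E_1-E_0)^2$. This equals $1/\kappa$ at $s=0$ and is at most $1/(4\kappa)$ at $s=1$. By (\ref{Bbound}) and (\ref{DB}), $\|B_2\|\le16/\kappa^2$ and
\[
\int_0^\tau\|{\cal D}B_2\|\,dt\le\frac{15}{2\tau^2}\int_0^\infty\frac{ds}{(s^2+g^2/4)^{5/2}}=\frac{80}{\kappa^2}.
\]
Hence $\eta\ge3/(4\kappa)-112/\kappa^2\ge1/(2\kappa)$ for $\kappa\ge448$. Adjoining $n$ uncoupled constant levels at energy $-5$ turns the lower level into $E_n$. The choice $\kappa=1/(4\delta)$ then shows that
\begin{equation}
\tau_*(n,g,\delta)\ge\frac1{4\delta g^2}\qquad\text{for }\delta\le\frac1{2000}.
\label{low1}
\end{equation}

The third example produces the logarithm. Cunningham \cite{cun} suggested that many consecutive avoided crossings might force such a factor. By (\ref{main1}) they cannot do so for the ground level, but they do in the middle of the spectrum. For a large even integer $m$, take orthonormal vectors $|0\rangle,\dots,|m\rangle$ and the linear path
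\begin{equation}
h(s)=\Lambda(s)+bJ,\qquad
\Lambda:=\sum_{k=0}^me_k(s)|k\rangle\langle k|,\qquad
J:=\sum_{k=0}^{m-1}J_k,
\label{chain}
\end{equation}
where
\[
e_k(s):=(-1)^k\Big(s-\frac km\Big),\qquad
J_k:=|k\rangle\langle k+1|+|k+1\rangle\langle k|,\qquad 0<b\le m^{-9}.
\]
Then $\|h'\|=1$. With $s_k:=(k+\frac12)/m$,
\begin{equation}
|e_k-e_{k+1}|=2|s-s_k|,\qquad |e_k-e_{k+2}|=2/m.
\label{denoms}
\end{equation}
The auxiliary matrices used below have a bounded number of nonzero diagonals, so their norms are bounded by a constant times their largest entry. The constants in the $O$ symbols are absolute.

Consider the spectrum on the interval $k/m\le s\le(k+1)/m$. There $e_k$ and $e_{k+1}$ lie between $0$ and $(-1)^k/m$, and every other $e_j$ is at least $1/m$ away from that range. The number of $e_j$ below the pair is $m/2$ for even $k$ and $m/2-1$ for odd $k$. By (\ref{denoms}), the equation
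\begin{equation}
[\Lambda,X]=-b(J-J_k)
\label{X}
\end{equation}
has an anti-Hermitian tridiagonal solution with $X=O(mb)$ and $X'=O(m^2b)$. It generates a Schrieffer--Wolff transformation \cite{sw}:
\begin{equation}
e^{-X}he^X=\Lambda+bJ_k+O(mb^2).
\label{SW}
\end{equation}
On the span of $|k\rangle$ and $|k+1\rangle$, the operator $\Lambda+bJ_k$ equals $(-1)^k(s-s_k)\sigma_z+b\sigma_x$ plus a scalar. It follows that $E_{m/2}$ is the lower member of this pair for even $k$ and the upper member for odd $k$. For large $m$ it is at least $b$ away from all other eigenvalues. Up to $O(mb)$, its eigenvector is $|0\rangle$ at $s=0$ and $|m\rangle$ at $s=1$.

To follow the dynamics, let $u$ and $\tilde u$ be the propagators of $\tau h$ and of another Hermitian path $\tau\tilde h$ across an interval of $s$. For any $C^1$ matrix $X(s)$, differentiating $u^\dagger(1+X)\tilde u$ gives
\begin{equation}
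\|u-\tilde u\|\le2\max\|X\|+\int\big(\|X'\|+\tau\|h(1+X)-(1+X)\tilde h\|\big)\,ds.
\label{compare}
\end{equation}
Put $\kappa:=\tau b^2$ and $\zeta:=b^{1/3}\le m^{-3}$. Divide $[0,1]$ into the windows $|s-s_k|\le\zeta$ and the remaining intervals.

In the $k$-th window take $\tilde h=\Lambda+bJ_k$, with $X$ from (\ref{X}). Then
\[
h(1+X)-(1+X)\tilde h=bJX-bXJ_k=O(mb^2),
\]
and (\ref{compare}) gives an error $O((1+\kappa)m\zeta)$.

Outside the windows let $X_1$ be the tridiagonal solution of $[\Lambda,X_1]=-bJ$ with zero diagonal, so that $X_1=O(b/\zeta)$. The real matrix $bJX_1$ has a diagonal part $\Delta=O(b^2/\zeta)$. Its other entries connect $k$ with $k\pm2$. By (\ref{denoms}), the equation $[\Lambda,X_2]=\Delta-bJX_1$ has a solution $X_2=O(mb^2/\zeta)$. Take $X=X_1+X_2$ and the diagonal Hamiltonian $\tilde h=\Lambda+\Delta$. Then $X'=O(b/\zeta^2)$ and
\[
h(1+X)-(1+X)\tilde h=bJX_2-X\Delta=O(b^3/\zeta^2).
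\]
The error on each such interval is $O((1+\kappa)\zeta)$.

Up to $O((1+\kappa)m^2\zeta)$, therefore, $U(\tau)$ is a product of diagonal unitary matrices and of $m$ unitary matrices, the $k$-th of which mixes only $|k\rangle$ and $|k+1\rangle$. The only sequence of states leading from $|0\rangle$ to $|m\rangle$ is $0\to1\to\cdots\to m$, so there is no interference.

The Landau--Zener formula \cite{lz} states that, for $i\psi'=\tau(s\sigma_z+b\sigma_x)\psi$ on the whole real line, the probability of a transition between the instantaneous eigenstates is $e^{-\pi\tau b^2}$. The coupling between those eigenstates has integral $O(b/\zeta)$ over $|s|\ge\zeta$. At $|s|=\zeta$ they differ from the eigenvectors of $\sigma_z$ by $O(b/\zeta)$. Each step $k\to k+1$ thus has an amplitude of modulus $(1-e^{-\pi\kappa})^{1/2}+O(b/\zeta)$. For the level $E_{m/2}$ one obtains
\begin{equation}
1-\eta^2=(1-e^{-\pi\kappa})^m+O\big((1+\kappa)/m\big).
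\label{survival}
\end{equation}
Choose $\kappa=\pi^{-1}\ln m$. The right-hand side tends to $1/e$, so $\eta\ge1/2$ for all $m$ larger than an absolute constant $m_0$. With $g=b$, this happens although $\varepsilon=2\pi/\ln m$ tends to zero.

Given $n$ and $g$, let $m$ be the largest even integer not exceeding $\min(2n,g^{-1/9})$. Then $\ln n_*\le9\ln(m+2)$. If $m>m_0$, set $b=g$ and adjoin $n-m/2$ uncoupled levels at energy $-5$. This gives
\begin{equation}
\tau_*(n,g,\delta)\ge\frac{\ln m}{\pi g^2}\qquad\text{for }\delta<\frac12.
\label{low2}
\end{equation}
If $m\le m_0$, then $\ln n_*$ is bounded by an absolute constant and (\ref{low1}) suffices. Together, (\ref{low1}) and (\ref{low2}) prove the lower bound in (\ref{main3}).

The same chain shows how the error in the phase accumulates. Fix $m=2n$, replace $J_k$ by $p_kJ_k$ with $p_k=1$ for even $k$ and $p_k=2$ for odd $k$, and let $b\to0$. In the $k$-th interval substitute $s=s_k+by$. By (\ref{SW}), the integrand of $\phi$ in (\ref{phase}), multiplied by $b^3$, tends to
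\[
\frac{(-1)^kp_k^2}{8\,(y^2+p_k^2)^{5/2}}.
\]
It is dominated by a constant times $(1+y^2)^{-3/2}$, because $\sum_j|h'_{jn}|^2\le1$ and the gaps are at least a constant times $b(1+y^2)^{1/2}$. Hence
\begin{equation}
\lim_{b\to0}b^2\phi=\sum_{k=0}^{2n-1}\frac{(-1)^k}{6p_k^2}=\frac n8.
\end{equation}
The minimum gap is $2b\,(1+o(1))$, so that $\varepsilon=(1+o(1))/(2\tau b^2)$. Letting first $\tau\to\infty$ and then $b\to0$, the ratio of the phase error to $\varepsilon$ tends to $n/4$. The best constant in (\ref{main1}) for the $n$-th level therefore lies between $n/4$ and $29(n+1)$.

\section{Summary and Conclusion}

The idea of Ref.~\cite{most}, that one parameter governs the adiabatic series irrespective of the duration of the evolution, has been established for the ground level with two changes. The parameter measures the total variation of $\dot H$, and the series gains one order for every two terms. The resulting bound includes the geometric phase and requires only two derivatives of the Hamiltonian. It lowers the sufficient running time to $O(g^{-2})$, from $O(g^{-5/2})$ for $C^2$ paths and from $O(g^{-2}\ln g^{-1})$ for analytic ones. The step responsible for this is the inequality (\ref{riccati}), which limits how long the excitation energies can change at a large relative rate.

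For the $n$-th level, the population and the phase obey different laws. The population is preserved after a time of order $g^{-2}[\delta^{-1}+\ln\min(n+1,g^{-1})]$, which improves the bound $O(g^{-3})$ for $C^2$ paths. The error in the phase can be of order $n\varepsilon$. Both laws are attained by linear interpolations.

These statements are optimal in the worst case and up to numerical constants, which have not been optimized. A particular Hamiltonian may be adiabatic even when $\varepsilon$ is large, for example when the schedule is adapted to a known gap profile \cite{jrs,guo}.

\begin{thebibliography}{99}
\bibitem{berry} M.~V.~Berry, Proc.\ R.\ Soc.\ Lond.\ A {\bf 392}, 45 (1984).
\bibitem{most} A.~Mostafazadeh, ``The quantum adiabatic approximation and the geometric phase,'' arXiv:hep-th/9606053 (1996).
\bibitem{ms} K.-P.~Marzlin and B.~C.~Sanders, Phys.\ Rev.\ Lett.\ {\bf 93}, 160408 (2004).
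\bibitem{tong} D.~M.~Tong, K.~Singh, L.~C.~Kwek and C.~H.~Oh, Phys.\ Rev.\ Lett.\ {\bf 95}, 110407 (2005).
\bibitem{jrs} S.~Jansen, M.-B.~Ruskai and R.~Seiler, J.\ Math.\ Phys.\ {\bf 48}, 102111 (2007).
\bibitem{eh} A.~Elgart and G.~A.~Hagedorn, J.\ Math.\ Phys.\ {\bf 53}, 102202 (2012).
\bibitem{an} D.~An, Ph.D.\ thesis, University of California, Berkeley (2021), as quoted in Theorem~4 of Ref.~\cite{cun}.
\bibitem{guo} X.~Guo and D.~An, ``Improved gap dependence in adiabatic state preparation by adaptive schedule,'' arXiv:2512.10329 (2025).
\bibitem{han} M.~Han and S.~Choi, ``Bounds on adiabatic path geometry from the width class of the gap profile,'' arXiv:2609.39286 (2026).
\bibitem{cun} J.~Cunningham, ``An $O(g^{-2}\log(g^{-1}))$ bound on the time complexity of adiabatic ground-state tracking,'' arXiv:2612.04827 (2026).
\bibitem{kato} T.~Kato, J.\ Phys.\ Soc.\ Jpn.\ {\bf 5}, 435 (1950).
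\bibitem{asy} J.~E.~Avron, R.~Seiler and L.~G.~Yaffe, Commun.\ Math.\ Phys.\ {\bf 110}, 33 (1987); erratum {\bf 156}, 649 (1993).
\bibitem{wz} F.~Wilczek and A.~Zee, Phys.\ Rev.\ Lett.\ {\bf 52}, 2111 (1984).
\bibitem{cxs} H.-T.~Chiang, G.~Xu and R.~D.~Somma, Phys.\ Rev.\ A {\bf 89}, 012314 (2014).
\bibitem{nenciu} G.~Nenciu, Commun.\ Math.\ Phys.\ {\bf 152}, 479 (1993).
\bibitem{sj} J.~Sj\"ostrand, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I {\bf 317}, 217 (1993).
\bibitem{vnw} J.~von Neumann and E.~Wigner, Phys.\ Z.\ {\bf 30}, 467 (1929).
\bibitem{berry87} M.~V.~Berry, Proc.\ R.\ Soc.\ Lond.\ A {\bf 414}, 31 (1987).
\bibitem{sw} J.~R.~Schrieffer and P.~A.~Wolff, Phys.\ Rev.\ {\bf 149}, 491 (1966).
\bibitem{lz} L.~D.~Landau, Phys.\ Z.\ Sowjetunion {\bf 2}, 46 (1932); C.~Zener, Proc.\ R.\ Soc.\ Lond.\ A {\bf 137}, 696 (1932).
\end{thebibliography}

\end{document}
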